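\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\cay}{\mathrm{Cay}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}} \medskip}
\newcommand{\proof}{{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\title{A SHORT PROOF OF THE MIKLAVI\v{C}--\v{S}PARL THEOREM ON DISTANCE-REGULAR CAYLEY GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an inverse-closed generating set of a finite abelian group $G$, and suppose that $S$
no longer generates $G$ once some element and its inverse are removed. Miklavi\v{c} and \v{S}parl
determined when $\cay(G;S)$ is distance-regular. In this paper we give a short elementary proof
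of their theorem. It rests on a single count of walks in a covering graph, and it needs no
characterization of distance-regular graphs by their intersection arrays.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

In a {\em distance-regular} graph the number of walks of a given length between two vertices is
determined by the distance between them. In a {\em Cayley graph} the same number counts the ways of
writing a group element as a word in the generators. Distance-regularity therefore restricts the
relations that the generators can satisfy (see Section~\ref{sec:prelim} for definitions).

\smallskip
Distance-regular Cayley graphs on cyclic groups were classified by Miklavi\v{c} and
Poto\v{c}nik \cite{MP}; see \cite{ZHL} for recent work on other abelian groups. Miklavi\v{c} and
\v{S}parl \cite{MS} treated all abelian groups under the assumption that one generator, taken together
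with its inverse, is indispensable. The same assumption was later studied for generalized dihedral
groups \cite{MS2} and for generalized dicyclic groups \cite{HD}. The purpose of this paper is to give a
simpler proof of the main result of \cite{MS}, which we state in additive notation.

\begin{theorem}[Miklavi\v{c} and \v{S}parl]
\label{the:main}
Let $G$ be a finite abelian group generated by a set $S=-S \subseteq G \setminus \{0\}$, and suppose that
$\la S \setminus \{\pm s\} \ra \ne G$ for some $s \in S$. Then $\cay(G;S)$ is distance-regular if and only
if, up to isomorphism, it appears in the following list:
\begin{itemize}
\item[(i)] $K_{3,3}$.
\item[(ii)] $K_{2,2,2}$.
\item[(iii)] $K_{6,6}-6K_2$, that is, $K_{6,6}$ with a perfect matching removed.
\item[(iv)] A cycle $C_n$ with $n \ge 3$.
\item[(v)] A Hamming graph $H(d,q)$ with $d \ge 1$ and $q \in \{2,3,4\}$.
\item[(vi)] A Doob graph $D(n,m)$ with $n,m \ge 1$.
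\item[(vii)] The antipodal quotient of $H(d,2)$ with $d \ge 2$.
\end{itemize}
\end{theorem}

The proof in \cite{MS} distinguishes cases by the order of $s$ and the index of
$\la S \setminus \{\pm s\} \ra$. In the main cases it computes the whole intersection array, mostly by
inductions on distance matrices in block form. It then invokes Egawa's characterization of the
Hamming and Doob graphs \cite{Eg} and the analogous characterization of the graphs in (vii)
\cite[Theorem 9.2.7]{BCN}. It also uses the classification in \cite{MP}. The description of
distance-regular Cartesian products in \cite{MS2} shortens the cases in which the graph is visibly a
product, but the longest case of \cite{MS} is not of this kind.

\smallskip
We use none of these results, and the only intersection numbers of $\cay(G;S)$ that we examine are
$a_1$ and $c_2$. If $c_2>2$, only four small graphs occur (Section~\ref{sec:large}). If $c_2=2$, then $S$
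splits into pieces which exhibit $\cay(G;S)$ as the quotient of a Hamming or Doob graph by a subgroup.
A count of walks shows that the shortest nonzero elements of this subgroup involve all generators
equally often, and the special role of $s$ then determines the subgroup (Section~\ref{sec:two}).

\smallskip
Several ingredients have earlier sources. The counts of common neighbours in Sections~\ref{sec:graphs}
and~\ref{sec:large} are a rearrangement of those in \cite{MS}. An argument like the one in
Lemma~\ref{lem:blocks} showing that generators have order dividing $4$ appears in \cite[Section 2.1]{HD}.
Covering a distance-regular graph by a Hamming or Doob graph is an established method; see
\cite[Section 12]{DKT} and the references there. Lemma~\ref{lem:walks} is a version of the theorem of
Goethals and van Tilborg \cite{GT} that the words of given weight in a regular code form a design
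(see also \cite[Section 2.2]{BRZ}). Our contribution is to combine these ideas into a proof of
Theorem~\ref{the:main}, and we prove each of them in the form needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

In this section we fix our terminology, which follows \cite{BCN}. Graphs are finite and simple,
$\partial$ denotes distance, and a {\em geodesic} is a shortest path. A connected graph is
{\em distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $\partial(x,y)=i$, the vertex
$y$ has $c_i$, $a_i$ and $b_i$ neighbours at distance $i-1$, $i$ and $i+1$ from $x$, respectively. In
such a graph the number of walks of length $\ell$ from $x$ to $y$ depends only on $\ell$ and
$\partial(x,y)$. This follows by induction on $\ell$, on sorting the walks by their last step.

\medskip
Let $G$ be a finite abelian group generated by $S=-S \subseteq G\setminus\{0\}$. The {\em Cayley graph}
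$\cay(G;S)$ has vertex set $G$, with $x$ adjacent to $y$ when $x-y \in S$. We write $\|x\|=\partial(0,x)$.
Walks of length $\ell$ from $0$ to $x$ correspond to $\ell$-tuples of elements of $S$ with sum $x$. We call
an ordered pair $(u,v)\in S\times S$ with $u+v=x$ a {\em representation} of $x$. If $\cay(G;S)$ is
distance-regular, then a nonzero element $x$ has $a_1$, $c_2$ or no representations according as
$\|x\|=1$, $\|x\|=2$ or $\|x\|>2$.

\medskip
The {\em Cartesian product} $\G_1 \square \cdots \square \G_r$ has as vertices the tuples $(x_1,\dots,x_r)$
with $x_j$ a vertex of $\G_j$. Two tuples are adjacent when they are adjacent in one coordinate and equal
in the others, so that distances add over the coordinates. The {\em Hamming graph} $H(d,q)$ is the product
of $d$ copies of $K_q$. The {\em Doob graph} $D(n,m)$ is the product of $n$ copies of $K_4$ and $m$ copies of
the {\em Shrikhande graph} $\cay(\ZZ_4\times\ZZ_4;\{\pm(1,0),\pm(0,1),\pm(1,1)\})$. The vertices of $H(d,2)$
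can be viewed as the subsets of a $d$-set, and then $x$ lies on a geodesic from $\emptyset$ to $z$ exactly
when $x \subseteq z$. The {\em antipodal quotient} of $H(d,2)$ is obtained by identifying each vertex with the
unique vertex at distance $d$ from it. For $d=4$ this gives $K_{4,4}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The graphs in the classification}
\label{sec:graphs}

The graphs in Theorem~\ref{the:main} are well known to be distance-regular. Those in (i)--(iv) and (vii)
are distance-transitive. For (v) and (vi), note that $K_q$ satisfies $c_i=i$ and $a_i=(q-2)i$, as does the
Shrikhande graph with $q=4$, and that for fixed $q$ these equations pass to Cartesian products
(see also \cite[Section 9.2]{BCN}). This is the ``if'' part of the theorem.

As observed in \cite{MS}, all these graphs do occur. We have
\begin{equation}
\label{eq:small}
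\begin{gathered}
K_{3,3}\cong\cay(\ZZ_6;\{\pm1,3\}), \qquad K_{2,2,2}\cong\cay(\ZZ_6;\{\pm1,\pm2\}),\\
K_{6,6}-6K_2\cong\cay(\ZZ_6\times\ZZ_2;\{\pm(1,0),(0,1),\pm(2,1)\}),
\end{gathered}
\end{equation}
with $s=1$ or $s=(1,0)$. (The last connection set consists of all $(i,j) \ne (3,0)$ with $i+j$ odd.) In
(iv) take $s=1\in\ZZ_n$, and in (v) and (vi) let $s$ generate the group $\ZZ_q$ of one factor $K_q$. In (vii)
take $\ZZ_4\times\ZZ_2^{d-2}$ modulo $\la(2,1,\dots,1)\ra$, with the standard generators and their negatives,
and let $s$ be the first generator.

\medskip
We turn to the ``only if'' part. Put $T=S\setminus\{\pm s\}$. If $T=\emptyset$, then $\cay(G;S)$ is a cycle or
$K_2=H(1,2)$. If $T=\{-2s\}$, then $T=-T$ shows that $s$ has order $4$, and the graph is $K_4=H(1,4)$. We may
therefore work in the following setting.

\begin{notation}
\label{not}
Let $G$, $S$ and $s$ be as in Theorem~\ref{the:main}, and assume that $\G=\cay(G;S)$ is distance-regular.
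Put $k=|S|$, $T=S\setminus\{\pm s\}$ and $H=\la T\ra$, so that $s\notin H$ and $S\cap H=T$. Assume that
$T\setminus\{-2s\}\ne\emptyset$.
\end{notation}

\begin{lemma}
\label{lem:local}
Let $\G$ be as in Notation~\ref{not}.
\begin{itemize}
\item[{\rm (i)}] We have $a_1\le 2$, and $a_1=0$ if $2s\notin S$.
\item[{\rm (ii)}] Let $t\in T\setminus\{-2s\}$. Then $\|s+t\|=2$, and the representations of $s+t$ are $(s,t)$ and
$(t,s)$, together with $(-s,t+2s)$ and $(t+2s,-s)$ if $t+2s\in S$. In particular, $c_2\ge2$.
\end{itemize}
\end{lemma}
\proof
Every representation of an element outside $H$ has $s$ or $-s$ as an entry. Hence $s$ can only have the
representations $(-s,2s)$ and $(2s,-s)$, and those of $s+t$ are as listed. Since $s+t$ lies outside $H$ and
differs from $\pm s$, it is not in $S\cup\{0\}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case $c_2>2$}
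\label{sec:large}

In this section we account for the three exceptional graphs. We also meet $K_{4,4}$, which belongs to
family (vii).

\begin{proposition}
\label{prop:large}
Let $\G$ be as in Notation~\ref{not} and suppose $c_2>2$. Then $\G$ is isomorphic to $K_{3,3}$, $K_{2,2,2}$,
$K_{4,4}$ or $K_{6,6}-6K_2$.
\end{proposition}
\proof
By Lemma~\ref{lem:local}(ii) we have $2s\ne0$ and $T+2s\subseteq S\cup\{0\}$.

\smallskip\noindent
Suppose first that $2s\notin H$. For $t\in T$ the element $t+2s$ lies outside $H$, so it equals $\pm s$. As
$t\ne-s$, we get $T=\{-3s\}$. Now $T=-T$ shows that $s$ has order $6$, and $\G\cong K_{3,3}$ by \eqref{eq:small}.

\smallskip\noindent
Suppose next that $2s\in T$. Then $T\cup\{0\}$ is closed under adding $2s$, so it is a union of cosets of
$\la 2s\ra$. The element $2s$ has the representations $(s,s)$ and $(t+2s,-t)$ for $t\in T\setminus\{-2s\}$, whence
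$|T|\le a_1\le2$. Since $T$ contains $-2s$ and another element, $T\cup\{0\}$ has size $3$ and so equals
$\la 2s\ra$. As $s\notin H$, the order of $s$ is $6$, and $\G\cong K_{2,2,2}$ by \eqref{eq:small}.

\smallskip\noindent
Suppose finally that $2s\in H\setminus T$. Then $a_1=0$, $\|2s\|=2$ and $T+2s=T$. The four pairs in
Lemma~\ref{lem:local}(ii) are distinct, so $c_2=4$. The four representations of $2s$ are the pairs $(t+2s,-t)$
with $t\in T$, the pair $(s,s)$ and, if $4s=0$, the pair $(-s,-s)$.

If $4s=0$, then $|T|=2$ and $k=c_2=4$. Every vertex at distance $2$ from $0$ thus has neighbourhood $S$,
and $S$ contains no edge. Hence $\G\cong K_{4,4}$.

If $4s\ne0$, then $|T|=3$. Thus $T$ is a single coset of $\la 2s\ra$, and $s$ again has order $6$. Being
inverse-closed and of odd size, $T$ contains an involution $t$, and $t\ne3s$ because $3s\notin H$. Therefore
$G=\la s\ra\oplus\la t\ra$ and $S=\{\pm s,t,t\pm2s\}$, so $\G\cong K_{6,6}-6K_2$ by \eqref{eq:small}. \qed

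%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case $c_2=2$}
\label{sec:two}

In this section we obtain the families (v)--(vii). We begin by splitting $S$ into small pieces.

\begin{lemma}
\label{lem:blocks}
Let $\G$ be as in Notation~\ref{not} and suppose $c_2=2$. Then $S$ has a partition into inverse-closed sets
$B_1,\dots,B_r$, with $s\in B_1$, such that each graph $\G_j=\cay(\la B_j\ra;B_j)$ is
\begin{itemize}
\item $K_2$ or $C_4$, if $a_1=0$;
\item $K_3$, if $a_1=1$;
\item $K_4$ or the Shrikhande graph, if $a_1=2$.
\end{itemize}
Moreover, $\G_1$ is not the Shrikhande graph.
\end{lemma}
\proof
Swapping the two entries permutes the representations of any element. So if $a_1=1$, the only
representation of $u\in S$ has the form $(v,v)$. Then $(u,-v)$ is the only representation of $v$, and so
$u=-v$. Thus $3u=0$, and we take the sets $\{\pm u\}$.

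\smallskip\noindent
Now let $a_1\in\{0,2\}$, so that every nonzero element has two representations or none. Let $u\in S$ with
$2u\ne0$. Swapping fixes $(u,u)$, so the other representation of $2u$ is $(v,v)$ for some $v\ne u$. The nonzero
element $u-v=v-u$ has the representations $(u,-v)$, $(-u,v)$ and $(v,-u)$. Two of them coincide, which forces
$v=-u$ and $4u=0$. Hence every element of $S$ has order $2$ or $4$. If $a_1=0$, we again take the sets
$\{\pm u\}$.

\smallskip\noindent
Let $a_1=2$. Every element of $S$ belongs to a triple $a,b,c\in S$, not necessarily distinct, with $a+b+c=0$.
Put $B=\{\pm a,\pm b,\pm c\}$. If $a,b,c$ all have order $4$, then $2a+2b=2c\ne0$. So $\la a\ra$ and $\la b\ra$
have different involutions and meet trivially, and $\cay(\la B\ra;B)$ is the Shrikhande graph. Otherwise we may
assume that $2c=0$. Then $c=a+b=(-a)+(-b)$, so $\{\pm a,\pm b\}$ has at most two elements. As $b\ne-a$, either
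$a=b$ has order $4$, or $a$ and $b$ are distinct involutions. In both cases $B\cup\{0\}$ is a subgroup of order
$4$, and $\cay(\la B\ra;B)\cong K_4$.

Thus $B$ is the vertex set of the hexagon $a,-b,c,-a,b,-c$ or of a triangle. Since the subgraph of $\G$
induced on $S$ has valency $a_1=2$, the set $B$ is one of its components. The sets $B$ therefore partition $S$.
In the Shrikhande case each $u\in B$ is a sum of two elements of $B\setminus\{\pm u\}$, and so $s\notin B$. \qed

With the sets $B_j$ from Lemma~\ref{lem:blocks}, put
$$
  \wt G=\la B_1\ra\times\cdots\times\la B_r\ra, \qquad
  \wt\G=\G_1\square\cdots\square\G_r=\cay(\wt G;\wt S),
$$
where $\wt S$ is the union of the sets $B_j$, each placed in its own coordinate. Since $C_4=K_2\square K_2$, we
have $\wt\G\cong H(k,2)$ if $a_1=0$. For every value of $a_1$ the graph $\wt\G$ belongs to family (v) or (vi), and
in particular it is distance-regular. The homomorphism
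$$
  \pi\colon\wt G\to G,\qquad \pi(x_1,\dots,x_r)=x_1+\cdots+x_r,
$$
is onto and maps $\wt S$ bijectively to $S$. Hence $\G$ is obtained from $\wt\G$ by identifying the vertices
within each coset of $L=\ker\pi$. It remains to find $L$.

Suppose $L\ne\{0\}$, and let $w$ be the least value of $\|z\|$ for $z\in L\setminus\{0\}$. Note that $w\ge2$, as
$0\notin S$. For $x\in\wt G$ put
$$
  M(x)=\{z\in L \,:\, \|z\|=w \hbox{ and $x$ lies on a geodesic of $\wt\G$ from $0$ to $z$}\}.
$$

\begin{lemma}
\label{lem:walks}
With the above notation, suppose $L\ne\{0\}$ and let $x\in\wt G$ with $\|x\|\le2$. Then $|M(x)|$ depends only
on $\|x\|$ and $\|\pi(x)\|$.
\end{lemma}
\proof
Put $\ell=w-\|x\|$. Let $W(y)$ and $\wt W(y)$ be the numbers of walks of length $\ell$ from $0$ to $y$ in $\G$ and
in $\wt\G$, respectively. Every $\ell$-tuple of elements of $S$ lifts uniquely to $\wt S$, and so
$$
  W(\pi(x))=\sum_{z\in L}\wt W(x-z).
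$$
For $z\in L\setminus\{0\}$ we have $\|x-z\|\ge\|z\|-\|x\|\ge\ell$, with equality throughout exactly when
$z\in M(x)$. Therefore
$$
  W(\pi(x))=\wt W(x)+\gamma\,|M(x)|,
$$
where $\gamma>0$ is the number of geodesics between two vertices of $\wt\G$ at distance $\ell$. As both graphs are
distance-regular, $W(\pi(x))$, $\wt W(x)$ and $\gamma$ depend only on $\|x\|$ and $\|\pi(x)\|$. \qed

\begin{proposition}
\label{prop:two}
Let $\G$ be as in Notation~\ref{not} and suppose $c_2=2$. Then $\G$ belongs to one of the families
{\rm (v)--(vii)} of Theorem~\ref{the:main}.
\end{proposition}
\proof
If $L=\{0\}$, then $\G\cong\wt\G$ and we are done. Suppose $L\ne\{0\}$ and put $\wt s=(s,0,\dots,0)$. Clearly
$M(u)\ne\emptyset$ for some $u\in\wt S$, so $M(\wt s)\ne\emptyset$ by Lemma~\ref{lem:walks}.

\smallskip\noindent
Let $z=(z_1,\dots,z_r)$ be any element of $M(\wt s)$. Then $s$ lies on a geodesic of $\G_1$ from $0$ to $z_1$.
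On the other hand $z_1=-(z_2+\cdots+z_r)\in H$, so $z_1\ne s$. Hence $\G_1$ is not complete. By
Lemma~\ref{lem:blocks} it is $C_4$, and so $a_1=0$, $\wt\G\cong H(k,2)$ and $z_1=2s$. The last equality gives
$z\in M(2\wt s)$. Thus $M(\wt s)\subseteq M(2\wt s)$.

\smallskip\noindent
If $x\in\wt G$ and $\|x\|=2$, then $\|\pi(x)\|=2$. Indeed, $\pi(x)\ne0$ because $\pi$ is injective on $\wt S$, and
$\pi(x)\notin S$ because $a_1=0$. For all such $x$, Lemma~\ref{lem:walks} now yields
$$
  |M(x)|=|M(2\wt s)|\ge|M(\wt s)|.
$$
If $x$ is moreover adjacent to $\wt s$, then $M(x)\subseteq M(\wt s)$, and therefore $M(x)=M(\wt s)$.

\smallskip\noindent
View the vertices of $\wt\G$ as the subsets of a $k$-set, with $0$ as the empty set. We have just shown that
$z$ contains every $2$-subset containing the singleton $\wt s$. So $z$ is the whole set, $w=k$ and $L=\{0,z\}$.
Since $\partial(y,y+z)=\|z\|=k$ for all $y\in\wt G$, the cosets of $L$ are the antipodal pairs of $\wt\G$. Hence
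$\G$ is the antipodal quotient of $H(k,2)$. \qed

Since $c_2\ge2$ by Lemma~\ref{lem:local}, Propositions~\ref{prop:large} and~\ref{prop:two} complete the proof of
Theorem~\ref{the:main}.

\medskip
We remark that the distance-regularity of $\G$ was used only to count walks between vertices at distance at
most $2$. The list in Theorem~\ref{the:main} therefore stays the same if $\G$ is only assumed to be
{\em $2$-walk-regular} (see \cite{CDKP}), that is, if for such pairs of vertices the number of walks of each
length depends only on their distance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
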